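\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbf R}
\newcommand{\N}{\mathbf N}
\newcommand{\pa}{\partial}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Jac}{\operatorname{Jac}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\Lh}{\mathcal L_h}
\newcommand{\Psp}{\mathscr P_{\rm sp}}
\newcommand{\Aperp}{{\rm\textbf{[A$\perp$]}}}
\newcommand{\Azero}{{\rm\textbf{[A$_{x_0}$]}}}
\newcommand{\Ainf}{{\rm\textbf{[A$_{\infty}$]}}}
\newcommand{\Asp}{{\rm\textbf{[A$_{\Psp}$]}}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}

\title[Exit time of non-Gibbsian processes: an elementary proof]
{Eyring-Kramers formula for the mean exit time of non-Gibbsian elliptic
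processes: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Eyring-Kramers formula of Le Peutrec, Michel,
and Nectoux for the mean exit time of the non-Gibbsian process
$dX_t=b(X_t)dt+\sqrt h\,dB_t$ from a domain with non characteristic boundary.
We keep their assumptions, the complete expansion in powers of $h$, and the
uniformity in the starting point. The proof uses neither the invariant
measure, nor spectral theory, nor large deviations. It combines Green's
formula with a weighted leveling estimate, which follows from the maximum
principle and Harnack's inequality.
\end{abstract}

\maketitle

\section{Introduction and main result}

\subsection{Setting and assumptions}
Given a Brownian motion $(B_t,t\ge0)$ in $\R^d$ and a small temperature
$h>0$, consider the diffusion
\[
dX_t=b(X_t)\,dt+\sqrt h\,dB_t,\qquad\text{with generator}\quad
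\Lh=\frac h2\Delta+b\cdot\nabla .
\]
The standing assumptions are those of \cite{LMN}. They involve two
$\mathcal C^\infty$ maps $f:\R^d\to\R$ and $\ell:\R^d\to\R^d$.
\begin{enumerate}
\item[]\Aperp{} On $\R^d$, $b=-(\nabla f+\ell)$ and $\ell\cdot\nabla f=0$.
\smallskip
\item[]\Azero{} There is exactly one critical point $x_0$ of $f$, and
$\Hess f(x_0)$ is positive definite.
\smallskip
\item[]\Ainf{} The derivatives of $f$ of order at least $2$ and those of
$\ell$ of order at least $1$ are bounded, $\inf f>-\infty$, and there are
$C_0,r_0>0$ such that $|\nabla f(x)|\ge C_0$ for $|x|\ge r_0$.
\end{enumerate}
Let $\Omega$ be a bounded $\mathcal C^\infty$ domain containing $x_0$, with
outward unit normal $n$ and surface measure $d\sigma$. The exit time and the
height of the barrier are
\[
\tau_\Omega:=\inf\{t\ge0,\ X_t\notin\Omega\}\qquad\text{and}\qquad
H:=\min_{\pa\Omega}f-f(x_0).
\]
Without loss of generality, we take $x_0=0$ and $f(x_0)=0$. The letters $c,C$
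denote positive constants which are independent of $h$ and may change from
line to line.

\subsection{Purpose of this work}
Le Peutrec, Michel, and Nectoux \cite[Theorem 1]{LMN} obtained a complete
expansion of $\mathbf E_x[\tau_\Omega]$ as $h\to0$ without assuming that
$\div\ell=0$, that is, without an explicit invariant measure. Their proof,
the only one we know of, computes the principal Dirichlet eigenvalue
$\lambda_h$ of $-\Lh$. It relies on the expansion of the invariant density
due to Sheu \cite{Sheu} and Mikami \cite{Mik}, which has first to be extended
to derivatives. It also relies on a resolvent estimate and on the relation
$\lambda_h\mathbf E_x[\tau_\Omega]=1+O(e^{-c/h})$, both from \cite{LMN0}, and
on a quasi-mode built from a nonlinear eikonal equation in adapted
coordinates.

Our purpose is to prove the same theorem without these ingredients. Set
\[
u(x):=\mathbf E_x[\tau_\Omega],\qquad M:=\max_{\overline\Omega}u,\qquad
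w:=M-u .
\]
We test the equation $\Lh w=1$ against an explicit function $q\,e^{-2f/h}$
which vanishes on $\pa\Omega$ and solves the adjoint equation up to an error
$O(h^N)e^{-2f/h}$ in the relevant region. This expresses $M$ as the quotient
of two Laplace integrals, with a remainder of the form
$O(h^N)\int w\,e^{-2f/h}$. Since $u$ is exponentially large, an accuracy
$h^N$ may seem useless. The main point, Proposition~\ref{pr.level}, is that
$w\,e^{-2f/h}$ is at most $1+Me^{-2H/h}$ times a \emph{fixed} power of $1/h$.
The remainder is thus negligible for large $N$, and the test function never
has to be compared with a true invariant density or eigenfunction.

\subsection{Direct consequences of the assumptions}
Set $a:=-(\nabla f-\ell)$. The vector fields $b$ and $a$ are globally
Lipschitz. We denote their flows by $\varphi_t$ and $\psi_t$ respectively.

The function $f$ is coercive. Indeed, let $\dot\gamma=-\nabla f(\gamma)$ with
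$\gamma(0)=x$ and $|x|>r_0$. While $|\gamma|\ge r_0$, one has
$\frac d{dt}f(\gamma)\le-C_0|\dot\gamma|\le-C_0^2$. Hence $\gamma$ reaches the
sphere of radius $r_0$, and $f(x)\ge\inf f+C_0(|x|-r_0)$. By \Azero, it
follows that $f>0$ outside $0$, so that $H>0$, and that on every bounded set
\begin{equation}\label{eq.quad}
c|x|^2\le f(x)\le C|x|^2\qquad\text{and}\qquad|\nabla f(x)|^2\ge cf(x).
\end{equation}
Along both flows, $\frac d{dt}f=-|\nabla f|^2$ by \Aperp. Applying
\eqref{eq.quad} on a sublevel set of $f$, we find for every bounded set $D$
constants $C,\nu>0$ such that
\begin{equation}\label{eq.decay}
|\varphi_t(x)|+|\psi_t(x)|\le Ce^{-\nu t}|x|,\qquad x\in D,\ t\ge0 .
\end{equation}
In particular $a(0)=b(0)=0$, and the domain of attraction of $x_0$ in $\Omega$
is
\[
\mathscr A_\Omega(x_0)=\{x\in\Omega,\ \varphi_t(x)\in\Omega\text{ for all }
t\ge0\}.
\]

\subsection{Generalized saddle points}
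As in \cite{LMN}, the generalized saddle points are the elements of
$\Psp:=\pa\mathscr C_{\min}\cap\pa\Omega$, where
$\mathscr C_{\min}:=\Omega\cap\{f<H\}$.

\begin{lemma}\label{le.geo}
One has $\Psp=\pa\Omega\cap\{f=H\}$, and $-a\cdot n=\pa_nf>0$ on this set.
\end{lemma}

\begin{proof}
By continuity, $f=H$ on $\Psp$. Conversely, let $z\in\pa\Omega$ with $f(z)=H$.
For $t>0$, the curve $\psi_t(z)$ lies in $\{f<H\}$, so it avoids $\pa\Omega$.
As it tends to $0$, it lies in $\Omega$. Thus $z\in\Psp$ and
$a(z)\cdot n(z)\le0$. Since $z$ minimizes $f|_{\pa\Omega}$, the nonzero vector
$\nabla f(z)$ is parallel to $n(z)$. Hence $\ell(z)\cdot n(z)=0$ and
$-a(z)\cdot n(z)=\pa_nf(z)\neq0$.
\end{proof}

The remaining assumption of \cite{LMN}, which makes $\Psp$ finite, is:
\begin{enumerate}
\item[]\Asp{} The Hessian of $f|_{\pa\Omega}$ is invertible at each point of
$\Psp$.
\end{enumerate}
The four assumptions together are called \textbf{[A]}. When $d=1$, $d\sigma$
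is the counting measure and determinants on $\pa\Omega$ are equal to $1$.

\subsection{Main result}
A family of numbers $\kappa(h)$ has a $h$-classical expansion, written
$\kappa(h)\sim\sum_{j\ge0}\kappa_jh^j$, if
$\kappa(h)=\sum_{j\le N}\kappa_jh^j+O(h^{N+1})$ for every $N\in\N$.

\begin{theorem}[{\cite[Theorem 1]{LMN}}]\label{th.1}
Assume {\rm\textbf{[A]}}. There is a family
$\kappa(h)\sim\sum_{j\ge0}\kappa_jh^j$ such that, for every compact set
$K\subset\mathscr A_\Omega(x_0)$, one has for some $c>0$, uniformly in
$x\in K$ as $h\to0$,
\[
\mathbf E_x[\tau_\Omega]=\kappa(h)\sqrt h\,
e^{\frac2h(\min_{\pa\Omega}f-f(x_0))}\big(1+O(e^{-c/h})\big).
\]
The leading coefficient is given by
\begin{equation}\label{eq.kappa0}
\frac1{\kappa_0}=\frac{\sqrt{\det\Hess f(x_0)}}{\sqrt\pi}\sum_{z\in\Psp}
\frac{\pa_nf(z)}{\sqrt{\det\Hess f|_{\pa\Omega}(z)}}
\exp\Big[\int_0^{+\infty}(\div\ell)(\psi_t(z))\,dt\Big].
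\end{equation}
\end{theorem}

Two comments are in order.
\begin{enumerate}
\item[$\mathsf1$.] Here $\kappa(h)$ does not depend on $x$. In \cite{LMN}, the
factor $1+O(e^{-c/h})$ is included in $\kappa(h)$, which does not change the
expansion.
\item[$\mathsf2$.] Apart from calculus and the Markov property, the proof uses
only the following four textbook facts.
\end{enumerate}

\begin{enumerate}
\item[]\textbf{[D]} \emph{Dirichlet problem} (\cite[Theorems 6.14 and
6.19]{GT} and It\^o's formula). The function $u$ belongs to
$\mathcal C^\infty(\overline\Omega)$, vanishes on $\pa\Omega$, and satisfies
$\Lh u=-1$.
\smallskip
\item[]\textbf{[M]} \emph{Maximum principle} \cite[Theorem 3.1]{GT}. If $U$ is
open and bounded, $v\in\mathcal C^2(U)\cap\mathcal C(\overline U)$, and
$\Lh v\ge0$ in $U$, then $v\le\max_{\pa U}v$.
\smallskip
\item[]\textbf{[H]} \emph{Harnack's inequality} \cite[Theorem 8.20 and
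Corollary 8.21]{GT}. If $W\ge0$ is a smooth solution of
$\frac12\Delta W+V\cdot\nabla W=0$ in the ball $B(0,2r)\subset\R^m$ and
$|V|\le\Lambda$, then $\sup_{B(0,r)}W\le C(m,r,\Lambda)\inf_{B(0,r)}W$.
\smallskip
\item[]\textbf{[L]} \emph{Laplace's method} \cite[Theorem 7.7.5]{Hor}. Let $F$
and $g$ be smooth on a compact Riemannian manifold of dimension $m$, possibly
with boundary. Suppose that the points $z$ where $F$ attains its minimum are
interior and non degenerate. Then $(\pi h)^{-m/2}\int g\,e^{-2(F-\min F)/h}$
has a $h$-classical expansion with constant term
$\sum_zg(z)(\det\Hess F(z))^{-1/2}$.
\end{enumerate}

\subsection{Related results}
The logarithmic asymptotics of the exit time are due to Freidlin and Wentzell
\cite[Chapter 4]{FW}. The idea of computing the prefactor by Green's formula
and a WKB solution of the adjoint equation is that of Matkowsky and Schuss
\cite{MS}, whose argument is formal. For the homogeneous equation, which
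governs the exit point, rigorous results go back to Kamin \cite{Ka1,Ka2} and
to Devinatz and Friedman \cite{DF}; see also \cite{Day87}. Our test function
is, carried to higher order, the formal approximation of the quasi-stationary
density found in \cite{NKMS} and \cite[Section 4]{BR}. Its interior terms
solve the transport equations of \cite{Sheu,Mik,Day87}, and its boundary layer
follows the method of Vishik and Lyusternik \cite{VL}. When $\ell=0$ and
$\pa_nf>0$ on $\pa\Omega$, the leading term of $\mathbf E_x[\tau_\Omega]$ is
obtained in \cite{Nec}, and a complete expansion is obtained in \cite{BS} with
boundary layers of the same form as ours.

Exponential leveling estimates go back to Day \cite{Day82}; see \cite{IS} for
an approach by exponential barriers. Harnack's inequality on small balls is a
standard tool of the potential-theoretic approach \cite{BEGK}, and the device
of adding a variable to remove the source term is used in \cite{WZ}. What we
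add is the observation that a leveling estimate with the exact weight
$e^{2f/h}$ and a polynomial loss has a short proof and justifies the formal
computation to all orders.

Finally, Nectoux \cite{Nec26} recently proved the leading-order formula
predicted in \cite{BR} for non-Gibbsian transitions through a true saddle
point, starting from asymptotics of the invariant density. That situation is
not covered here.

\section{An approximate stationary density}

By \Aperp, the formal adjoint $\Lh^\star=\frac h2\Delta-\div(b\,\cdot)$
satisfies, for every smooth function $q$,
\begin{equation}\label{eq.conj}
\Lh^\star(q\,e^{-2f/h})
=\div\Big[e^{-2f/h}\Big(\frac h2\nabla q+q\ell\Big)\Big]=e^{-2f/h}P_hq,
\qquad P_h:=\frac h2\Delta+a\cdot\nabla+\div\ell .
\end{equation}
In this section, we solve $P_hq=0$ to any finite order in $h$.

\begin{lemma}\label{le.transport}
Let $g\in\mathcal C^\infty(\R^d)$ with $g(0)=0$. Then
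$Ig:=\int_0^{+\infty}g\circ\psi_t\,dt$ belongs to $\mathcal C^\infty(\R^d)$,
vanishes at $0$, and satisfies $a\cdot\nabla Ig=-g$.
\end{lemma}

\begin{proof}
Fix a ball $D$ centered at $0$ and let $\nu$ be as in \eqref{eq.decay}. We
claim that $|\pa^\alpha\psi_t|\le C_\alpha e^{-\nu t}$ on $D$ for every
$\alpha\in\N^d$. The case $\alpha=0$ is \eqref{eq.decay}, which also shows
that $e^{tJ}=\Jac\psi_t(0)$, where $J:=\Jac a(0)$, has norm at most
$Ce^{-\nu t}$. For $|\alpha|\ge1$, the function $y(t)=\pa^\alpha\psi_t(x)$
solves $\dot y=\Jac a(\psi_t(x))\,y+F$. Here $F$ is a sum, empty if
$|\alpha|=1$, of products of a bounded factor and at least two derivatives of
$\psi_t$ of lower order. By induction on $|\alpha|$,
\[
|\dot y-Jy|\le Ce^{-\nu t}|y|+Ce^{-2\nu t}.
\]
By Duhamel's formula, $Y(t):=e^{\nu t}|y(t)|$ satisfies
$Y(t)\le C+C\int_0^te^{-\nu t'}Y(t')\,dt'$, and Gr\"onwall's lemma proves the
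claim. Since $g(0)=0$, the function $g\circ\psi_t$ and each of its derivatives
are therefore $O(e^{-\nu t})$ on $D$. Hence $Ig$ is smooth, and $Ig(0)=0$.
Differentiating $(Ig)\circ\psi_t=\int_t^{+\infty}g\circ\psi_{t'}\,dt'$ at
$t=0$ gives the equation.
\end{proof}

\begin{proposition}\label{pr.R}
There are functions $R_j\in\mathcal C^\infty(\R^d)$, $j\ge0$, such that
$R_0=\exp\big[\int_0^{+\infty}(\div\ell)\circ\psi_t\,dt\big]$, $R_0(0)=1$, and
for every $N\in\N$,
\begin{equation}\label{eq.R}
P_h\sum_{j=0}^Nh^jR_j=\tfrac12h^{N+1}\Delta R_N .
\end{equation}
\end{proposition}

\begin{proof}
Suppose that $q$ is a polynomial in $h$ with smooth coefficients and that
$P_hq=h^mg$, with $g$ independent of $h$. By \eqref{eq.conj} and the
divergence theorem, $h^m\int_\Omega g\,e^{-2f/h}=O(e^{-2H/h})$. By
\textbf{[L]}, this forces $g(0)=0$.

Taking $q=1$, we get $\div\ell(0)=0$. Thus $R_0:=\exp(I\div\ell)$ is smooth
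and solves $(a\cdot\nabla+\div\ell)R_0=0$, which is \eqref{eq.R} for $N=0$. If
\eqref{eq.R} holds at rank $N$, the same observation gives $\Delta R_N(0)=0$,
and we may set $R_{N+1}:=R_0\,I\big(\Delta R_N/(2R_0)\big)$. Then
$(a\cdot\nabla+\div\ell)R_{N+1}=-\frac12\Delta R_N$, which gives \eqref{eq.R}
at rank $N+1$.
\end{proof}

\section{A weighted leveling estimate}

By \textbf{[D]}, the function $w=M-u$ satisfies
\begin{equation}\label{eq.w}
\Lh w=1\ \text{ in }\Omega,\qquad w=M\ \text{ on }\pa\Omega,\qquad
0\le w\le M .
\end{equation}

\begin{proposition}\label{pr.level}
There are $k\ge1$ and $C>0$ such that, for $h$ small enough,
\[
w\,e^{-2f/h}\le Ch^{-k}\big(1+Me^{-2H/h}\big)\qquad\text{on }\overline\Omega .
\]
\end{proposition}

\begin{proof}
Since $b\cdot\nabla f=-|\nabla f|^2$, every smooth function $\Phi$ of one
variable satisfies
\begin{equation}\label{eq.radial}
\Lh\Phi(f)=\Big(\frac h2\Phi''(f)-\Phi'(f)\Big)|\nabla f|^2
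+\frac h2\Phi'(f)\Delta f .
\end{equation}
Let $\mathscr B_h:=\{|x|\le r\sqrt h\}$ and $U:=\Omega\setminus\mathscr B_h$.
By \eqref{eq.quad}, we can fix $r$, independent of $h$, so large that
\[
f\ge h\qquad\text{and}\qquad
\Lh(f/h)=\tfrac12\Delta f-|\nabla f|^2/h\le-1\qquad\text{on }\overline U .
\]
We take $h$ so small that $2h\le\min(1,H)$ and $B(0,2r\sqrt h)\subset\Omega$.

\medskip\noindent\textbf{Step 1: estimate on $\mathscr B_h$.}
The function $u-f/h$ is negative on $\pa\Omega$, and $\Lh(u-f/h)\ge0$ in $U$.
By \textbf{[M]}, $u\le\max_{\mathscr B_h}u+f/h$ on $\overline\Omega$, and
therefore $\min_{\mathscr B_h}w\le C/h$. On the ball $B(0,2r)$ of
$\R^d\times\R$, the function
\[
W(y,\zeta):=w(\sqrt h\,y)+4r^2-\zeta^2
\]
is nonnegative and solves $\frac12\Delta_{y,\zeta}W+V\cdot\nabla_yW=0$, where
$V(y)=h^{-1/2}b(\sqrt h\,y)$. As $b(0)=0$, the field $V$ is bounded there
uniformly in $h$. By \textbf{[H]},
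\begin{equation}\label{eq.ball}
\max_{\mathscr B_h}w\le C\big(\min_{\mathscr B_h}w+4r^2\big)\le C/h .
\end{equation}

\noindent\textbf{Step 2: estimate on $U$.}
By \eqref{eq.quad}, we can fix $k\ge1$ such that $f\Delta f\le k|\nabla f|^2$
on $\overline\Omega$. Set
\[
\Phi(y):=\int_h^y\eta^{-k}e^{2\eta/h}\,d\eta,\qquad y\ge h .
\]
Then \eqref{eq.radial} gives
\[
\Lh\Phi(f)=\frac h2\Phi'(f)\Big(\Delta f-k\frac{|\nabla f|^2}f\Big)\le0
\qquad\text{in }U .
\]
Hence $v:=w-M\Phi(f)/\Phi(H)$ satisfies $\Lh v\ge0$ in $U$. Moreover, $v\le0$
on $\pa\Omega$, where $f\ge H$, and $v\le C/h$ on $\pa\mathscr B_h$ by
\eqref{eq.ball}. By \textbf{[M]}, $v\le C/h$ on $\overline U$. Finally,
$\Phi(y)\le h^{1-k}e^{2y/h}$, and integrating over $[H-h,H]$ only gives
$\Phi(H)\ge c\,h\,e^{2H/h}$. Thus
\[
w\le Ch^{-1}+Ch^{-k}Me^{2(f-H)/h}\qquad\text{on }\overline U .
\]
Together with \eqref{eq.ball}, this proves the proposition, since $f\ge0$.
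\end{proof}

\section{Construction of the test function}

We now correct $\sum h^jR_j$ by a boundary layer, so that it vanishes on
$\pa\Omega$. By Lemma~\ref{le.geo} and compactness, we can fix $\delta>0$ such
that $-a\cdot n\ge\delta$ on $\pa\Omega\cap\{f\le H+2\delta\}$.

\begin{proposition}\label{pr.q}
For every $N\ge1$, there is a family $q=q_{N,h}\in
\mathcal C^\infty(\overline\Omega)$ which vanishes on $\pa\Omega$ and has the
following properties as $h\to0$.
\begin{enumerate}
\item[]{\rm[$\mathfrak1$]} $P_hq=O(h^{-1})$ on $\overline\Omega$, and
$P_hq=O(h^N)$ on $\overline\Omega\cap\{f\le H+\delta\}$.
\item[]{\rm[$\mathfrak2$]}
$\big(q-\sum_{j=0}^Nh^jR_j\big)e^{-2f/h}=O(e^{-c/h})$ on $\overline\Omega$.
\item[]{\rm[$\mathfrak3$]} On $\pa\Omega$,
$-\frac h2\pa_nq=\sum_{j=0}^Nh^jg_j$, where the $g_j$ are smooth and
independent of $h$. Moreover, $g_0>0$, and $g_0=-(a\cdot n)R_0$ where
$f\le H+\delta$.
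\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1: the stretched variable.}
Let $\rho\in\mathcal C^\infty(\overline\Omega)$ be positive in $\Omega$ and
equal to the distance to $\pa\Omega$ near $\pa\Omega$. Let
$\theta:\R\to(0,+\infty)$ be smooth, with $\theta(y)=y$ for $y\ge\delta$. Set
\[
\beta:=\theta(a\cdot\nabla\rho)>0\qquad\text{and}\qquad s:=2\beta\rho .
\]
On $\pa\Omega$ one has $\nabla s=-2\beta n$. On
$\pa\Omega\cap\{f\le H+2\delta\}$ one has in addition $\beta=-a\cdot n$, and
so $a\cdot\nabla s=\frac12|\nabla s|^2=2\beta^2$. By Taylor's formula, a
smooth function vanishing on $\pa\Omega$ is the product of $s$ and a smooth
function. We apply this to $a\cdot\nabla s-2\beta^2$ and to
$\frac12|\nabla s|^2-2\beta^2$, multiplied by a cut-off equal to $1$ on
$\{f\le H+\delta\}$ and to $0$ on $\{f\ge H+2\delta\}$. We obtain
$\gamma_1,\gamma_2\in\mathcal C^\infty(\overline\Omega)$ such that
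\begin{equation}\label{eq.s}
a\cdot\nabla s=2\beta^2+s\gamma_1,\qquad
\tfrac12|\nabla s|^2=2\beta^2+s\gamma_2\qquad
\text{on }\overline\Omega\cap\{f\le H+\delta\}.
\end{equation}

Let $\mathscr E$ be the space of functions $\phi(x,\xi)=p(x,\xi)e^{-\xi}$,
where $p$ is a polynomial in $\xi$ with coefficients in
$\mathcal C^\infty(\overline\Omega)$. For $\phi\in\mathscr E$, write
$[\phi](x):=\phi(x,s(x)/h)$. On $\overline\Omega$,
\begin{equation}\label{eq.bound}
[\phi]=O(e^{-s/(2h)})\qquad\text{and}\qquad P_h[\phi]=O(h^{-1}).
\end{equation}
By the chain rule and \eqref{eq.s},
\begin{equation}\label{eq.chain}
P_h[\phi]=h^{-1}[A_0\phi]+[A_1\phi]+h[A_2\phi]\qquad
\text{on }\overline\Omega\cap\{f\le H+\delta\},
\end{equation}
where
\begin{gather*}
A_0:=2\beta^2(\pa_\xi^2+\pa_\xi),\qquad A_2:=\tfrac12\Delta_x,\\
A_1:=\xi(\gamma_2\pa_\xi^2+\gamma_1\pa_\xi)
+\big(\nabla s\cdot\nabla_x+\tfrac12\Delta s\big)\pa_\xi
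+a\cdot\nabla_x+\div\ell .
\end{gather*}
These three operators are independent of $h$ and preserve $\mathscr E$.

\medskip\noindent\textbf{Step 2: the profiles.}
One has $A_0(pe^{-\xi})=2\beta^2(\pa_\xi^2p-\pa_\xi p)e^{-\xi}$. For a
polynomial $Q$, the equation $\pa_\xi^2p-\pa_\xi p=Q$ is solved by the finite
sum $\pa_\xi p=-\sum_{i\ge0}\pa_\xi^iQ$, and $p(x,0)$ can be chosen freely.
Starting from $\phi_{-1}:=0$ and $\phi_0:=R_0e^{-\xi}$, for which
$A_0\phi_0=0$, we can therefore define $\phi_j\in\mathscr E$ for $j\ge1$ by
\[
A_0\phi_j=-A_1\phi_{j-1}-A_2\phi_{j-2},\qquad
\phi_j(x,0)=R_j(x)\ \text{ for all }x\in\overline\Omega .
\]
The function
\[
q:=\sum_{j=0}^Nh^j\big(R_j-[\phi_j]\big)
\]
vanishes on $\pa\Omega$. By \eqref{eq.R} and \eqref{eq.chain}, one has on
$\overline\Omega\cap\{f\le H+\delta\}$
\[
P_hq=\tfrac12h^{N+1}\Delta R_N-h^N[A_1\phi_N+A_2\phi_{N-1}]
-h^{N+1}[A_2\phi_N].
\]
With \eqref{eq.bound}, this gives [$\mathfrak1$]. Item [$\mathfrak2$] follows
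from \eqref{eq.bound}, because $2f+s/2>0$ on $\overline\Omega$. Finally, since
$\phi_j(\cdot,0)=R_j$ and $\pa_ns=-2\beta$, Item [$\mathfrak3$] holds with
$g_j=-\beta\,\pa_\xi\phi_j(\cdot,0)$. In particular $g_0=\beta R_0$.
\end{proof}

\section{Proof of Theorem \ref{th.1}}

We prove the theorem with $\kappa(h):=h^{-1/2}Me^{-2H/h}$.

\subsection{Asymptotic expansion of the maximum}
Let $k$ be given by Proposition~\ref{pr.level}. Fix an integer $N>k+d/2$ and
let $q$ be given by Proposition~\ref{pr.q}. We apply Green's formula to $w$
and $q\,e^{-2f/h}$. By \eqref{eq.conj} and \eqref{eq.w}, and since $q=0$ on
$\pa\Omega$,
\begin{equation}\label{eq.green}
\int_\Omega q\,e^{-2f/h}\,dx
=M\int_{\pa\Omega}\Big(-\frac h2\pa_nq\Big)e^{-2f/h}\,d\sigma
+\int_\Omega w\,e^{-2f/h}\,P_hq\,dx .
\end{equation}
In the last integral, we bound $w\,e^{-2f/h}$ by Proposition~\ref{pr.level}
where $f\le H+\delta$, and by $Me^{-2(H+\delta)/h}$ elsewhere. By
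[$\mathfrak1$], this gives
\begin{equation}\label{eq.rem}
\Big|\int_\Omega w\,e^{-2f/h}\,P_hq\,dx\Big|
\le Ch^{N-k}\big(1+Me^{-2H/h}\big)\le Ch^{N-k}\big(1+\kappa(h)\big).
\end{equation}
By [$\mathfrak2$], [$\mathfrak3$], and \textbf{[L]}, the first two integrals
in \eqref{eq.green} are respectively
\[
(\pi h)^{d/2}\,\mathsf m(h)\qquad\text{and}\qquad
(\pi h)^{(d-1)/2}e^{-2H/h}\,\mathsf j(h),
\]
where $\mathsf m(h)$ and $\mathsf j(h)$ have $h$-classical expansions. By
Proposition~\ref{pr.R} and Lemma~\ref{le.geo}, their constant terms are
\[
\mathsf m_0=\frac1{\sqrt{\det\Hess f(x_0)}}\qquad\text{and}\qquad
\mathsf j_0=\sum_{z\in\Psp}
\frac{\pa_nf(z)\,R_0(z)}{\sqrt{\det\Hess f|_{\pa\Omega}(z)}}>0 .
\]
Dividing \eqref{eq.green} by $\pi^{(d-1)/2}h^{d/2}$, we obtain
\[
\big|\sqrt\pi\,\mathsf m(h)-\kappa(h)\,\mathsf j(h)\big|
\le Ch^{N-k-d/2}\big(1+\kappa(h)\big).
\]
Since $\mathsf j_0>0$, this shows first that $\kappa(h)$ is bounded as
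$h\to0$, and then that
\[
\kappa(h)=\sqrt\pi\,\frac{\mathsf m(h)}{\mathsf j(h)}+O(h^{N-k-d/2}).
\]
Here $N$ is arbitrarily large, while $k$ and $\kappa(h)$ do not depend on $N$.
Thus $\kappa(h)$ has an expansion in integer powers of $h$ to every finite
order. The coefficients of such expansions are unique, so $\kappa(h)$ has a
$h$-classical expansion. Its constant term is
$\kappa_0=\sqrt\pi\,\mathsf m_0/\mathsf j_0>0$, which is \eqref{eq.kappa0}.

\subsection{Uniformity in the starting point}\label{sec.unif}
Let $K\subset\mathscr A_\Omega(x_0)$ be compact. As $u\le M$, it remains to
show that $u\ge M(1-Ce^{-c/h})$ on $K$. We now know that
$Me^{-2H/h}\ge c\sqrt h$, so Proposition~\ref{pr.level} gives
\begin{equation}\label{eq.low}
\frac wM\le Ch^{-k}\Big(\frac{e^{2H/h}}M+1\Big)e^{-H/h}\le Ce^{-c/h}
\qquad\text{on }\Omega\cap\{f\le H/2\}.
\end{equation}
By \eqref{eq.decay}, there is $T>0$ such that $f<H/2$ on $\varphi_T(K)$. The
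set $\{\varphi_t(x),\ x\in K,\ 0\le t\le T\}$ is a compact subset of $\Omega$.
Moreover, when $X_0=x$, Gr\"onwall's lemma gives
\[
\sup_{t\le T}|X_t-\varphi_t(x)|\le C\sqrt h\,\sup_{t\le T}|B_t| .
\]
Hence there is $\eta>0$, independent of $x\in K$ and of $h$, such that
$\tau_\Omega>T$ and $f(X_T)\le H/2$ on the event
$G:=\{\sup_{t\le T}|B_t|\le\eta/\sqrt h\}$. By the reflection principle,
$\mathbf P(G)\ge1-Ce^{-c/h}$. The Markov property and \eqref{eq.low} then give,
for all $x\in K$,
\[
u(x)\ge\mathbf E_x\big[u(X_T)\mathbf 1_G\big]\ge M\big(1-Ce^{-c/h}\big).
\]
This completes the proof of Theorem~\ref{th.1}.\qed

\subsection{On the non degeneracy assumption}
Assumption \Asp{} was used only to expand the boundary integral in
\eqref{eq.green}. Without it, [$\mathfrak3$] shows that this integral equals
$(1+O(h))\int_{\pa\Omega}g_0\,e^{-2f/h}d\sigma$. It lies between
$c\,h^{(d-1)/2}e^{-2H/h}$ and $Ce^{-2H/h}$, because $f\le H+Ch$ at the points
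of $\pa\Omega$ within distance $\sqrt h$ of $\Psp$. For large $N$, the
remainder \eqref{eq.rem} is therefore still negligible, and
$Me^{-2H/h}\ge c\,h^{d/2}$, which suffices for Section~\ref{sec.unif}.
Replacing $g_0$ by $-(a\cdot n)R_0$ causes an exponentially small relative
error. Under \Aperp, \Azero, and \Ainf{} alone, we thus get, uniformly on the
compact subsets of $\mathscr A_\Omega(x_0)$,
\[
\frac1{\mathbf E_x[\tau_\Omega]}=\big(1+O(h)\big)
\frac{\sqrt{\det\Hess f(x_0)}}{(\pi h)^{d/2}}
\int_{\pa\Omega}\big((\nabla f-\ell)\cdot n\big)\,R_0\,
e^{-\frac2h(f-f(x_0))}\,d\sigma .
\]

\begin{thebibliography}{99}

\bibitem{BS} D.~Borisov and O.~Sultanov, \emph{Asymptotic analysis of exit
time for dynamical systems with a single well potential}, arXiv:1906.04715
(2019).

\bibitem{BR} F.~Bouchet and J.~Reygner, \emph{Generalisation of the
Eyring-Kramers transition rate formula to irreversible diffusion processes},
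Ann. Henri Poincar\'e \textbf{17} (2016), 3499--3532.

\bibitem{BEGK} A.~Bovier, M.~Eckhoff, V.~Gayrard, and M.~Klein,
\emph{Metastability in reversible diffusion processes I. Sharp asymptotics for
capacities and exit times}, J. Eur. Math. Soc. \textbf{6} (2004), 399--424.

\bibitem{Day82} M.~V. Day, \emph{Exponential leveling for stochastically
perturbed dynamical systems}, SIAM J. Math. Anal. \textbf{13} (1982),
532--540.

\bibitem{Day87} M.~V. Day, \emph{Recent progress on the small parameter exit
problem}, Stochastics \textbf{20} (1987), 121--150.

\bibitem{DF} A.~Devinatz and A.~Friedman, \emph{The asymptotic behavior of the
solution of a singularly perturbed Dirichlet problem}, Indiana Univ. Math. J.
\textbf{27} (1978), 527--537.

\bibitem{FW} M.~I. Freidlin and A.~D. Wentzell, \emph{Random perturbations of
dynamical systems}, third ed., Springer, 2012.

\bibitem{GT} D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic partial
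differential equations of second order}, Classics in Mathematics, Springer,
2001.

\bibitem{Hor} L.~H\"ormander, \emph{The analysis of linear partial
differential operators I}, second ed., Springer, 1990.

\bibitem{IS} H.~Ishii and P.~E. Souganidis, \emph{Metastability for parabolic
equations with drift: Part I}, Indiana Univ. Math. J. \textbf{64} (2015),
875--913.

\bibitem{Ka1} S.~Kamin, \emph{Elliptic perturbation of a first-order operator
with a singular point of attracting type}, Indiana Univ. Math. J. \textbf{27}
(1978), 935--952.

\bibitem{Ka2} S.~Kamin, \emph{On elliptic singular perturbation problems with
turning points}, SIAM J. Math. Anal. \textbf{10} (1979), 447--455.

\bibitem{LMN0} D.~Le~Peutrec, L.~Michel, and B.~Nectoux, \emph{Exit time and
principal eigenvalue of non-reversible elliptic diffusions}, Comm. Math. Phys.
\textbf{405} (2024).

\bibitem{LMN} D.~Le~Peutrec, L.~Michel, and B.~Nectoux, \emph{Eyring-Kramers
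formula for the mean exit time of non-Gibbsian elliptic processes: the non
characteristic boundary case}, arXiv:2509.17678 (2025).

\bibitem{MS} B.~J. Matkowsky and Z.~Schuss, \emph{The exit problem for
randomly perturbed dynamical systems}, SIAM J. Appl. Math. \textbf{33} (1977),
365--382.

\bibitem{Mik} T.~Mikami, \emph{Asymptotic analysis of invariant density of
randomly perturbed dynamical systems}, Ann. Probab. \textbf{18} (1990),
524--536.

\bibitem{NKMS} T.~Naeh, M.~M. K{\l}osek, B.~J. Matkowsky, and Z.~Schuss,
\emph{A direct approach to the exit problem}, SIAM J. Appl. Math. \textbf{50}
(1990), 595--627.

\bibitem{Nec} B.~Nectoux, \emph{Sharp estimate of the mean exit time of a
bounded domain in the zero white noise limit}, arXiv:1710.07510 (2017).

\bibitem{Nec26} B.~Nectoux, \emph{The Eyring-Kramers formula for non-Gibbsian
diffusions in a double-well potential}, arXiv:2612.22087 (2026).

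\bibitem{Sheu} S.-J. Sheu, \emph{Asymptotic behavior of the invariant density
of a diffusion Markov process with small diffusion}, SIAM J. Math. Anal.
\textbf{17} (1986), 451--460.

\bibitem{VL} M.~I. Vishik and L.~A. Lyusternik, \emph{Regular degeneration and
boundary layer for linear differential equations with small parameter},
Uspekhi Mat. Nauk \textbf{12} (1957), no.~5, 3--122.

\bibitem{WZ} Y.~Wang and L.~Zhu, \emph{An Eyring-Kramers formula for singular
wells}, arXiv:2611.14603 (2026).

\end{thebibliography}
\end{document}
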